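\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hil}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\Bloc}{\mathcal B_{\mathrm{loc}}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\GG}{\mathbb G}
\newcommand{\HH}{\mathbb H}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\sE}{\mathsf E}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\Pol}{Pol}
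\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title{Quantum Group Orbifolds of Massive Nets in Two Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cB$ be a Haag dual net on two-dimensional Minkowski space with the split
property for wedges. We classify its irreducible subnets which admit compatible
vacuum preserving conditional expectations. They are in one-to-one
correspondence with the closed quantum subgroups of a compact quantum group
$\GG_\cB$ of Kac type. This quantum group acts on the wedge algebras, and its
tracial states act on the double cone algebras by completely positive maps.

It follows that a finite non-invertible symmetry which preserves the vacuum has
the fusion rules of a finite dimensional Kac algebra. Conversely, we show that
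every compact matrix quantum group of Kac type is the symmetry of such a net,
with a single massive particle multiplet.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In four spacetime dimensions the internal symmetries of a quantum field theory
are described by compact groups. The sectors with finite statistics are the
representations of a compact group \cite{DR90}, and the split property makes the
group of all unbroken symmetries compact \cite{DL84}. For nets with trivial
superselection structure, Carpi and Conti showed that every full subsystem is
the fixed point net of a compact group \cite{CC01,CC05}.

It is an old question what replaces compact groups in low dimensions, and
whether the answer is given by quantum groups, see e.g.\ \cite{MS92}. For chiral
conformal nets it is not. There, finite index subnets are the fixed points of
hypergroups of completely positive maps, and a Kac algebra which acts is a group
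\cite{Bi17}. The same holds for compact quantum groups \cite{BDG21}.

For massive theories in two dimensions much less has been proved. M\"uger showed
that Haag duality and the split property for wedges exclude non-trivial DHR
sectors \cite{Mu98b}, and he analyzed the fixed points under a given group
\cite{Mu98a}. In physics one expects that a fusion category symmetry is
compatible with a unique gapped vacuum only if it has a fiber functor
\cite{CLSWY19,TW24}. The argument assumes that the theory flows to a topological
field theory. For spin chains there is a rigorous version due to Evans and Jones
\cite{EJ25}, and Kac algebras are known to act \cite{NS97}. We know of no
corresponding classification for relativistic nets.

The goal of this paper is to answer the question for the unbroken symmetries of
massive nets. We assume no group, Hopf algebra or tensor category to be given,
and we do not assume finite index.

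\subsection*{The main results}
We call a net $\cB$ \textbf{massive} if it comes from a wedge algebra $M$ for
which some inclusion of translated wedges is split (Definition
\ref{defi:Massive}). Following the terminology of \cite{Bi17}, a
\textbf{generalized orbifold} is a covariant subnet $\A\subset\cB$ with
compatible vacuum preserving conditional expectations $\cB(O)\to\A(O)$. One
should think of these as the average over an unbroken symmetry. The subnet is
\textbf{irreducible} if its wedge algebra has trivial relative commutant in $M$.
This is automatic for finite index.

\begin{thm}[see Theorems \ref{thm:Main} and \ref{thm:Galois}]
Let $\cB$ be a massive net.
\begin{enumerate}
\item If a compact quantum group $\GG$ of Kac type acts on $\cB$, then $\cB^\GG$
is an irreducible generalized orbifold.
\item Every irreducible generalized orbifold arises in this way, from a unique
$\GG$ and a unique action.
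\item There is a largest such quantum group $\GG_\cB$. The map
$\HH\mapsto\cB^\HH$ is an order reversing bijection from its closed quantum
subgroups onto the irreducible generalized orbifolds of $\cB$.
\end{enumerate}
\end{thm}

Here $\GG$ acts on the wedge algebras (Definition \ref{defi:Action}). Unless it
is a group, it does not preserve the double cone algebras. What remains locally
is an action by completely positive maps, as in \cite{Bi17,OT24}.

\begin{thm}[see Theorem \ref{thm:Traces} and Corollary \ref{cor:Hypergroup}]
Let $\GG$ be of Kac type and act on a massive net $\cB$. The vacuum preserving
unital completely positive maps of the net $\cB$ which fix $\cB^\GG$ pointwise
correspond bijectively to the tracial states of $\GG$.

Moreover, a finite hypergroup which acts properly on a massive net is the
hypergroup of irreducible representations of a finite dimensional Kac algebra.
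\end{thm}

For example, the Fibonacci, Ising and Haagerup fusion rules cannot occur as
unbroken symmetries. The next result shows that these theorems are sharp.

\begin{thm}[see Theorem \ref{thm:Existence}]
For every $D\geq3$ there is a massive net on which the free orthogonal quantum
group $O_D^+$ acts. Every compact matrix quantum group of Kac type, and in
particular every finite dimensional Kac algebra, acts on one of these nets.
\end{thm}

\subsection*{The structure of this article}
In Section \ref{sec:Pre} we fix the setting. In Section \ref{sec:Stoch} we show
that local completely positive maps extend normally to all bounded operators,
with a uniform estimate. Section \ref{sec:Actions} goes from actions to subnets
and Section \ref{sec:Reconstruct} goes back. In Section \ref{sec:Examples} we
construct the examples, and in Section \ref{sec:Outlook} we say what is left
open. Appendix \ref{app:Nuclear} contains the nuclearity estimate needed for the
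examples.

\section{Preliminaries}\label{sec:Pre}
\subsection{Massive Nets}
Let $W=\{x\in\RR^2:x^1>|x^0|\}$ be the right wedge and $W'=-W$.

\begin{defi}\label{defi:Massive}
A \textbf{massive net} is given by a von Neumann algebra $M\neq\CC$ on a
separable Hilbert space $\Hil$, a continuous unitary representation $U$ of
$\RR^2$ and a unit vector $\Omega$, with the following properties. We write
$\alpha_a=\Ad U(a)$ and $M(a)=\alpha_a(M)$.
\begin{enumerate}
\item The spectrum of $U$ lies in the closed forward light cone, and the
$U$-invariant vectors are the multiples of $\Omega$.
\item $\Omega$ is cyclic and separating for $M$, and $M(a)\subset M$ for
$a\in\overline W$.
\item There are $b\in W$ and a type I factor $F$ with $M(b)\subset F\subset M$.
\end{enumerate}
The algebra of the double cone $O=(W+a)\cap(W'+c)$, where $c-a\in W$, is
$\cB(O)=M(a)\cap M(c)'$. We put $\Bloc=\bigcup_O\cB(O)$ and
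$\omega=(\Omega,\,\cdot\,\Omega)$.
\end{defi}

The usual split property for wedges \cite{Mu98b,BL04} asks for (3) for every
$b\in W$. We need only one $b$.

Let $\Delta,J$ be the modular objects of $(M,\Omega)$. Borchers' theorem
\cite{Bo92} gives
\begin{equation}\label{eq:Borchers}
\Delta^{it}U(a)\Delta^{-it}=U(\Lambda_ta),\qquad JU(a)J=U(-a),
\end{equation}
where the boost $\Lambda_t$ scales the two lightlike directions by
$e^{\pm2\pi t}$. In particular $\cB$ is Poincar\'e covariant. The following
facts are standard.

\begin{lem}\label{lem:Basic}
Let $\cB$ be a massive net.
\begin{enumerate}
\item Every eigenvector of $\Delta$ is a multiple of $\Omega$.
\item Write $\Hil=\Hil_1\otimes\Hil_2$ with $F=1\otimes\B(\Hil_2)$, and let
$O_n=(W-nb)\cap(W'+nb)$. Then $\cB(O_n)=P_n\mathbin{\bar\otimes}R_n$, where
the von Neumann algebras $P_n$ and $R_n$ increase and generate $\B(\Hil_1)$ and
$\B(\Hil_2)$.
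\item The algebras $\Bloc\cap M(a)$, $\Bloc\cap M(a)'$ and $\Bloc$ are weakly
dense in $M(a)$, $M(a)'$ and $\B(\Hil)$, respectively.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For an eigenvector $\xi$ and lightlike $a$ we have
$\|U(a)\xi-\xi\|=\|U(\Lambda_ta)\xi-\xi\|$. This tends to $0$ in one of the
limits $t\to\pm\infty$, so $\xi$ is translation invariant.

(2) The algebra $M_\infty=\bigcap_aM(a)$ is translation invariant. On
$\overline{M_\infty\Omega}$ its modular group commutes with $U$, and it also
satisfies \eqref{eq:Borchers}. So $U$ is trivial there and $M_\infty=\CC$.
Likewise $\bigcap_aM(a)'=\CC$. Now write $M(nb)=1\otimes R_n'$ for $n\geq1$ and
$M(-nb)=P_n\mathbin{\bar\otimes}\B(\Hil_2)$ for $n\geq0$. Then
$\bigcap R_n'=\CC$ and $\bigcap P_n'=\CC$, which gives the claim.

(3) The local algebras $M\cap M(nb)'=P_0\mathbin{\bar\otimes}R_n$ generate $M$,
and $M(-nb)\cap M(b)'=P_n\mathbin{\bar\otimes}R_1$ generate $M(b)'$.
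\end{proof}

\subsection{Subsystems and Generalized Orbifolds}
A \textbf{subsystem} is a von Neumann subalgebra $N\subset M$ which is invariant
under $\Ad\Delta^{it}$ and satisfies $\alpha_a(N)\subset N$ for
$a\in\overline W$. The wedge algebra of a Poincar\'e covariant subnet is an
example.

Let $e$ be the projection onto $\overline{N\Omega}$. By Takesaki's theorem $e$
commutes with $\Delta$ and $J$, and $N=M\cap\{e\}'$. Put
$\tilde N=JNJ=M'\cap\{e\}'$. There are normal conditional expectations
$E\colon M\to N$ and $\tilde E\colon M'\to\tilde N$, determined by
\begin{equation}\label{eq:E}
E(x)\Omega=ex\Omega,\qquad \tilde E(y)\Omega=ey\Omega .
\end{equation}
The space $e\Hil$ is invariant under a half-line of each group of lightlike
translations. These groups have semibounded generators, so $e$ commutes with
$U$. Hence \eqref{eq:E} extends $E$ consistently to all $M(a)$, and in
particular to $\Bloc$.

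\begin{defi}
A subsystem $N$ is a \textbf{generalized orbifold} if $E(\cB(O))\subset\cB(O)$
for all double cones $O$. We identify it with the subnet $\A(O)=E(\cB(O))$,
which generates $N$ by Lemma \ref{lem:Basic}(3). A subsystem is
\textbf{irreducible} if $N'\cap M=\CC$.
\end{defi}

If $N$ is irreducible, then
\begin{equation}\label{eq:Generate}
M\vee\tilde N=M'\vee N=\B(\Hil).
\end{equation}
If $N$ has finite index, then $N'\cap M$ is finite dimensional and invariant
under the modular group. So $N$ is irreducible by Lemma \ref{lem:Basic}(1).

Let $N\neq\CC$. The centralizer of $\omega|_N$ is trivial, again by Lemma
\ref{lem:Basic}(1). Hence $N$ and the Jones extension $M_1=M\vee\{e\}=\tilde N'$
are type III factors. We fix $L\in M_1$ with $L^*L=e$ and $LL^*=1$. Since
$eM_1e=Ne$, the equation
\[
nL=L\theta(n)\qquad(n\in N)
\]
defines an endomorphism $\theta$ of $N$, the dual canonical endomorphism. We put
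$\cZ=N'\cap M_1=(N\vee\tilde N)'$. This algebra is isomorphic to
$\theta(N)'\cap N$.

For an endomorphism $\rho$ of $N$ let
\[
H_\rho=\{\psi\in M:\psi n=\rho(n)\psi\text{ for all }n\in N\}.
\]
If $N$ is irreducible, this is a Hilbert space with inner product $\psi^*\chi$.
We say that $\rho$ is \textbf{implemented} if there are $\psi_i\in H_\rho$ with
$\sum_i\psi_i\psi_i^*=1$. The $\psi_i$ then span $H_\rho$, and every orthonormal
basis satisfies the same equation. An irreducible inclusion $N\subset M$ has
\textbf{depth two} if $\theta$ is implemented.

Let $\hat E\colon M_1\to M$ be the dual operator valued weight, so that
$\hat E(xey)=xy$ for $x,y\in M$.

\begin{prop}[{\cite[Proposition 2.8 and Theorem 3.3]{ILP98}}]\label{prop:ILP}
Let $N$ be irreducible. There is a central projection $z\in\cZ$ such that
$\hat E$ is semifinite on $z\cZ$, and every positive element of $\cZ$ with
bounded image under $\hat E$ lies in $z\cZ$.

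If $z=1$, then $\cZ=\bigoplus_\xi\cZ_\xi$ is a direct sum of matrix algebras.
The corresponding irreducible subobjects $\rho_\xi$ of $\theta$ have finite
index, and $\cZ_\xi=\spn H_{\rho_\xi}^*eH_{\rho_\xi}$.
\end{prop}

\subsection{Compact Quantum Groups}
We refer to \cite{NT13}. A compact quantum group $\GG$ is given by its Hopf
$*$-algebra $\Pol(\GG)$ of matrix coefficients. We write $h$ for the Haar state,
$\kappa$ for the antipode and $L^\infty(\GG)$ for the von Neumann algebra in the
GNS representation of $h$. A \textbf{closed quantum subgroup} is a quotient Hopf
$*$-algebra.

For an irreducible unitary representation $u$ there is a positive invertible
matrix $Q$ with $\Tr Q=\Tr Q^{-1}=:d$ and
\begin{equation}\label{eq:Orth}
(\id\otimes h)\big(u(T\otimes1)u^*\big)=\tfrac1d\Tr(QT)\,1,\qquad
(\id\otimes h)\big(u^*(T\otimes1)u\big)=\tfrac1d\Tr(Q^{-1}T)\,1 .
\end{equation}
We say $\GG$ is of \textbf{Kac type} if $\kappa^2=\id$. Equivalently, $Q=1$ for
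all $u$ in a generating family. Finite quantum groups, i.e.\ finite dimensional
Kac algebras, are of Kac type.

Let $\cU\in\B(\Hil)\mathbin{\bar\otimes}L^\infty(\GG)$ be a unitary
representation. Its slices generate a von Neumann algebra $\cY\subset\B(\Hil)$,
which is a direct sum of matrix algebras. The maps
\[
\sE_R(T)=(\id\otimes h)\big(\cU(T\otimes1)\cU^*\big),\qquad
\sE_L(T)=(\id\otimes h)\big(\cU^*(T\otimes1)\cU\big)
\]
are normal conditional expectations of $\B(\Hil)$ onto $\cY'$. They compress $T$
to the isotypic components and then apply the states in \eqref{eq:Orth}. Thus
$\sE_R=\sE_L$ if and only if $Q=1$ for every irreducible subrepresentation of
$\cU$. In that case both are the trace preserving expectation onto $\cY'$.

\section{Stochastic Maps on Massive Nets}\label{sec:Stoch}
We use the analogue of the stochastic maps of \cite{Bi17}.

\begin{defi}
A \textbf{local stochastic map} is a unital completely positive map
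$\phi\colon\Bloc\to\Bloc$ with $\omega\circ\phi=\omega$ and
$\phi(\cB(O))\subset\cB(O)$ for all $O$.
\end{defi}

The first part of the next proposition adapts the argument by which M\"uger
excludes DHR sectors \cite{Mu98b}.

\begin{prop}\label{prop:Normal}
Let $\cB$ be a massive net.
\begin{enumerate}
\item Every local stochastic map $\phi$ extends uniquely to a normal unital
completely positive map of $\B(\Hil)$, again denoted by $\phi$. The extension
preserves $\omega$ and maps each $M(a)$ and each $M(a)'$ into itself.
\item For every density matrix $\varrho$ and $\epsilon>0$ there is a finite rank
projection $p$ with $\Tr(\varrho\,\phi(p))\geq1-\epsilon$ for all local
stochastic maps $\phi$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The algebra $\Bloc\cap M(a)$ is a union of double cone algebras, so $\phi$
preserves it. For positive $x\in\Bloc\cap M(a)$ and $y\in M(a)'$ we get
\begin{equation}\label{eq:Dominated}
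(y\Omega,\phi(x)y\Omega)\leq\|y\|^2\omega(\phi(x))=\|y\|^2\omega(x).
\end{equation}
A positive functional dominated by a vector state is $\sigma$-weakly continuous,
and the vectors $y\Omega$ are dense. So for every $\eta\in\Hil$ the functional
$f=(\eta,\phi(\,\cdot\,)\eta)$ is $\sigma$-weakly continuous on each
$\Bloc\cap M(a)$. The same holds on each $\Bloc\cap M(a)'$.

Let $\pi$ be the GNS representation of $\Bloc$ with respect to $f$. For
$w\in\Bloc$ the functional $f(w^*\cdot w)$ has the same continuity properties,
as we see by enlarging the wedge. Hence $\pi$ is $\sigma$-weakly continuous on
all the algebras $\Bloc\cap M(a)$ and $\Bloc\cap M(a)'$.

We have $P_n\otimes1\subset M(b)'$ and $1\otimes R_n\subset M$. By Lemma
\ref{lem:Basic}(2), the restrictions of $\pi$ to $\bigcup P_n\otimes1$ and
$\bigcup1\otimes R_n$ extend to commuting normal representations of
$\B(\Hil_1)$ and $\B(\Hil_2)$. These are type I factors, so we obtain a normal
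representation of $\B(\Hil)$. It agrees with $\pi$ on
$\cB(O_n)=P_n\mathbin{\bar\otimes}R_n$, because $\pi$ is normal there. Thus $f$
is $\sigma$-weakly continuous on $\Bloc$.

Since $\eta$ was arbitrary, $\phi$ extends to a normal map. Its remaining
properties follow from Lemma \ref{lem:Basic}(3) and Kaplansky's density theorem.

(2) Let $p_j$ be finite rank projections on $\Hil_j$ increasing to $1$. Since
$1\otimes(1-p_2)\in M$, inequality \eqref{eq:Dominated} shows that
$(\eta,\phi(1\otimes(1-p_2))\eta)\to0$ uniformly in $\phi$ for
$\eta\in M'\Omega$. By density this holds for all $\eta$. The same applies to
$(1-p_1)\otimes1\in M(b)'$. Now use
$1-p_1\otimes p_2\leq(1-p_1)\otimes1+1\otimes(1-p_2)$.
\end{proof}

\begin{cor}\label{cor:Idempotent}
Generalized orbifolds correspond bijectively to idempotent local stochastic maps
which commute with the translations. If $N$ is a generalized orbifold, the
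normal extension $\sE$ of $E|_{\Bloc}$ satisfies $\sE|_M=E$ and
$\sE|_{M'}=\tilde E$. Moreover $\sE(T)=\sum_ik_i^*Tk_i$ with $k_i\in\cZ$.
\end{cor}
\begin{proof}
The extension of such an idempotent restricts to an idempotent of $M$ which
preserves the faithful state $\omega$. This is a conditional expectation. Its
range is a subsystem by Takesaki's theorem and translation covariance. This
proves the first claim.

By normality $\sE(T)\Omega=eT\Omega$ for all $T\in\B(\Hil)$, so the restrictions
are given by \eqref{eq:E}. Let $k_i$ be Kraus operators for $\sE$. For $x$ in
$N$ or in $\tilde N$, the map $\sE$ fixes $x$ and $x^*x$. Hence
$\sum_i[k_i,x]^*[k_i,x]=0$.
\end{proof}

The Kraus operators produce charged fields in the wedge algebra.

\begin{lem}\label{lem:Kraus}
Let $N\neq\CC$ be a subsystem. Suppose that $k_i\in\cZ$ satisfy
$\sum_ik_i^*yk_i=\tilde E(y)$ for all $y\in M'$.
\begin{enumerate}
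\item There are $\psi_i\in H_\theta$ with $k_iL=\psi_i^*e$ and
$\sum_i\psi_i\psi_i^*=1$.
\item Suppose that the linear span of the $k_i$ contains projections which
commute with $\Delta$ and increase to $1$. Then $N$ is irreducible.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The operator $L$ commutes with $\tilde N$. So for $y\in M'$
\[
\sum_i\|yk_iL\Omega\|^2=(L\Omega,\tilde E(y^*y)L\Omega)
=\omega(\tilde E(y^*y))=\|y\Omega\|^2 .
\]
Therefore $v_i\colon y\Omega\mapsto yk_iL\Omega$ defines operators $v_i\in M$
with $\sum v_i^*v_i=1$. Taking $y\in\tilde N$ gives $v_ie=k_iL$. For $n\in N$ we
have $nv_ie=k_iL\theta(n)=v_i\theta(n)e$. Since $\Omega$ is separating,
$nv_i=v_i\theta(n)$. Put $\psi_i=v_i^*$.

(2) Let $C=N'\cap M$ and let $q$ be the projection onto $\overline{C\Omega}$. It
commutes with $\Delta$. Choose $c_j\in C$ such that the $c_j\Omega$ form an
orthonormal basis of $q\Hil$. As $N$ is a factor, $E(c_j^*c_l)=\delta_{jl}$.
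Define $n_j\in N$ by $n_je=L^*c_je$. Then $n_j^*n_l=\delta_{jl}$, and so
$\sum_jn_jn_j^*\leq1$.

Let $p$ be one of the given projections. By (1) we have $pL=we$ for some
$w\in M$. Hence $pc_j\Omega=wn_j\Omega$ and
\[
\sum_j\|\Delta^{1/2}pc_j\Omega\|^2=\sum_j\|n_j^*w^*\Omega\|^2\leq\|w\|^2 .
\]
Thus $X=\Delta^{1/2}pq$ is a Hilbert--Schmidt operator which commutes with
$\Delta^{it}$. The support of $X^*X$ is then spanned by eigenvectors of
$\Delta$. By Lemma \ref{lem:Basic}(1), $p$ vanishes on $q\Hil\ominus\CC\Omega$.
Letting $p$ increase to $1$ gives $C=\CC$.
\end{proof}

\section{Quantum Group Actions on Massive Nets}\label{sec:Actions}
\begin{defi}\label{defi:Action}
An \textbf{action} of a compact quantum group $\GG$ on a massive net is a
unitary representation $\cU$ of $\GG$ on $\Hil$ such that:
\begin{enumerate}
\item $\Omega$ is an invariant vector,
\item $\cU(M\otimes1)\cU^*$ commutes with $M'\otimes1$,
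\item $\cU$ commutes with $U(a)\otimes1$ for all $a\in\RR^2$,
\item the coefficients of the irreducible subrepresentations of $\cU$ generate
$\Pol(\GG)$.
\end{enumerate}
We put $M^\GG=M\cap\cY'$ and $\cB^\GG(O)=\cB(O)\cap\cY'$.
\end{defi}

For a compact group this is the usual notion of a faithful unbroken internal
symmetry. Condition (2) says that $\delta(x)=\cU(x\otimes1)\cU^*$ maps $M$ into
$M\mathbin{\bar\otimes}L^\infty(\GG)$. Equivalently,
$\tilde\delta(y)=\cU^*(y\otimes1)\cU$ maps $M'$ into
$M'\mathbin{\bar\otimes}L^\infty(\GG)$. The \textbf{algebraic cores} of $M$ and
$M'$ consist of the elements which are mapped into the algebraic tensor product
with $\Pol(\GG)$. They are weakly dense $*$-subalgebras.

If $\pi$ is a $*$-representation of $\Pol(\GG)$, then $(\id\otimes\pi)(\cU)$ is
a unitary, defined on each isotypic component separately. It again satisfies
(1)--(3), where (2) is checked on the algebraic core. In particular, an action
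restricts to every closed quantum subgroup.

Let $e$ be the projection onto the invariant vectors. Using only (1) and (2), we
have $\sE_R(M)\subset M$, $\sE_L(M')\subset M'$ and
$\sE_R(T)\Omega=\sE_L(T)\Omega=eT\Omega$. Since $\Omega$ is separating,
\begin{equation}\label{eq:Fixed}
\sE_R(M)=M\cap\cY'=M\cap\{e\}',\qquad \sE_L(M')=M'\cap\cY'=M'\cap\{e\}' .
\end{equation}

\begin{prop}\label{prop:ActionGivesSubsystem}
Let $\GG$ act on a massive net. Then $N=M^\GG$ is an irreducible subsystem of
depth two. It is a generalized orbifold if and only if $\GG$ is of Kac type. In
that case $\sE=\sE_R=\sE_L$ and $\A=\cB^\GG$.
\end{prop}
\begin{proof}
By \eqref{eq:Fixed}, Takesaki's theorem and condition (3), $N$ is a subsystem
with Jones projection $e$. We have $E=\sE_R|_M$, $\tilde E=\sE_L|_{M'}$ and
$\cY\subset\cZ$. If $N$ were trivial, $\sE_R$ would map the dense algebra
$\bigcup_aM(a)$ into $\CC$. Then $\cY=\B(\Hil)$, which is not a direct sum of
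matrix algebras. So $N\neq\CC$.

By \eqref{eq:Orth}, $\sE_L$ has Kraus operators which are non-zero multiples of
a full system of matrix units of $\cY$. Let $p$ be the sum of the isotypic
projections for a finite set of irreducible representations which is closed
under conjugation. Then $p$ lies in the span of the Kraus operators. The
corresponding spectral projection of $M$ commutes with the involution, so $p$
maps $\{x\Omega:x=x^*\in M\}$ into itself. Therefore $p$ commutes with $\Delta$.
By Lemma \ref{lem:Kraus}, $N$ is irreducible and has depth two.

If $\GG$ is of Kac type, then $\sE_R=\sE_L$ preserves all $M(a)$ and all
$M(a)'$. So it preserves every $\cB(O)$.

Conversely, let $N$ be a generalized orbifold. The normal maps $\sE$ and $\sE_R$
agree on $M$ and are both $\tilde N$-bimodular. By \eqref{eq:Generate} they are
equal. In the same way $\sE=\sE_L$, using $M'$ and $N$. Thus $\sE_R=\sE_L$, and
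$\GG$ is of Kac type by condition (4).
\end{proof}

\section{Quantum Group Actions from Subsystems}\label{sec:Reconstruct}
\subsection{Subsystems of Depth Two}
It is well known that irreducible subfactors of depth two come from quantum
groups, see \cite{Lo94,Sz94,EN96}. We give a proof, because we also need
translation invariance and a universal property.

\begin{prop}\label{prop:DepthTwo}
Let $N$ be an irreducible subsystem of depth two.
\begin{enumerate}
\item There is an action $(\GG,\cU)$ with $N=M^\GG$. Every irreducible
representation of $\GG$ occurs in $\cU$.
\item If $(\HH,\cV)$ is an action with $N\subset M^\HH$, then there is a
surjective Hopf $*$-homomorphism $\pi\colon\Pol(\GG)\to\Pol(\HH)$ with
$\cV=(\id\otimes\pi)(\cU)$. If $N=M^\HH$, then $\pi$ is an isomorphism.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\psi_i\in H_\theta$ satisfy $\sum\psi_i\psi_i^*=1$. The operators
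$k_i=\psi_i^*eL^*$ lie in $\cZ$. They satisfy $\sum k_i^*k_i=1$ and
$\hat E(k_ik_i^*)=\psi_i^*\psi_i$. So $z=1$ in Proposition \ref{prop:ILP}. In
particular each $H_{\rho_\xi}$ is finite dimensional.

\emph{The quantum group.} Let $\cC$ be the category of implemented endomorphisms
of $N$ with finite index. It is closed under composition, direct sums and
subobjects. Its irreducible objects are the $\rho_\xi$, up to equivalence.
Indeed, subobjects of $\theta$ are implemented, and a non-zero $\psi\in H_\rho$
gives a non-zero $t\in\Hom(\rho,\theta)$ by $te=L^*\psi^*e$. The conjugation $J$
identifies the $N$-bimodule $\Hil$ with its conjugate, so $\cC$ is also closed
under conjugates.

Let intertwiners act on the spaces $H_\rho$ by left multiplication. The product
$H_\rho\otimes H_\sigma\to H_{\rho\sigma}$ is a natural unitary. Thus
$\rho\mapsto H_\rho$ is a unitary fiber functor. Woronowicz's Tannaka--Krein
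theorem \cite{Wo88}, \cite[Section 2.3]{NT13} gives a compact quantum group
$\GG$ with unitary representations $u^\rho$ on $H_\rho$. The $u^{\rho_\xi}$ form
a complete set of irreducible representations.

\emph{The action.} Let $M_0$ be the span of the spaces $NH_\rho$ with
$\rho\in\cC$. It is an algebra. A solution $r\in\Hom(\id,\bar\rho\rho)$ of the
conjugate equations is a non-degenerate tensor in $H_{\bar\rho}H_\rho$. So
$H_\rho^*=r^*H_{\bar\rho}$, and $M_0$ is a $*$-algebra. It is invariant under
the modular group, and $M_0\Omega$ is dense by Proposition \ref{prop:ILP}. By
Takesaki's theorem $M_0''=M$.

For $\psi\in H_{\rho_\xi}$ and $\chi\in H_{\rho_\eta}$ we have
$E(\psi\chi^*)\in\Hom(\rho_\eta,\rho_\xi)$. This vanishes for $\xi\neq\eta$ and
is an inner product for $\xi=\eta$. Therefore
$M_0\cong\bigoplus_\xi N\otimes H_{\rho_\xi}$, and we can define
\[
\delta(n\psi_j)=\sum_kn\psi_k\otimes u^\rho_{kj}\qquad(n\in N),
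\]
where $(\psi_j)$ is an orthonormal basis of $H_\rho$ and $\rho=\rho_\xi$. By
naturality the formula holds for all $\rho\in\cC$. So $\delta$ is multiplicative
and is a coaction. The $\delta(\psi_j)$ satisfy the Cuntz relations because
$u^\rho$ is unitary. This forces $\delta(\psi_j^*)=\delta(\psi_j)^*$. We also
have $(\id\otimes h)\delta=E$ and $(\omega\otimes\id)\delta=\omega(\,\cdot\,)1$.

It follows that $\cU(x\Omega\otimes\zeta)=\delta(x)(\Omega\otimes\zeta)$ defines
a unitary representation which implements $\delta$. It contains every
$u^{\rho_\xi}$, and its space of invariant vectors is $e\Hil$. Conditions (1),
(2) and (4) of Definition \ref{defi:Action} hold. By \eqref{eq:Fixed} we get
$M^\GG=N$ and $\cY\subset\cZ$.

\emph{Translation invariance.} It suffices to show that $\cZ$ commutes with $U$.
The continuous group $\Ad\Delta^{it}$ preserves $\cZ$, hence each matrix algebra
$\cZ_\xi$ and its unit $p_\xi$. For sufficiently small $\epsilon_\xi>0$,
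\[
\varphi=\sum_\xi\epsilon_\xi\,\omega\big(\hat E(p_\xi\,\cdot\,p_\xi)\big)
\]
is a faithful normal positive functional on $M_1$, invariant under
$\Ad\Delta^{it}$. Let $w\in\cZ_\xi$ be an eigenoperator of $\Ad\Delta^{it}$ and
let $a\in\partial W$. Then $\alpha_a(w)\in M_1$, and \eqref{eq:Borchers} gives
\[
\|\alpha_a(w)-w\|_\varphi=\|\alpha_{\Lambda_ta}(w)-w\|_\varphi .
\]
The right side tends to $0$ as $\Lambda_ta\to0$. So $\alpha_a(w)=w$. Such $w$
span $\cZ_\xi$ and such $a$ generate $\RR^2$. This proves (1).

For (2), let $\delta_\cV(x)=\cV(x\otimes1)\cV^*$ and let $(\psi_j)$ be an
orthonormal basis of $H_\rho$. The element
$(\psi_k^*\otimes1)\delta_\cV(\psi_j)$ commutes with $N\otimes1$, so it has the
form $1\otimes v^\rho_{kj}$. The $v^\rho$ are unitary representations of $\HH$,
compatible with intertwiners and tensor products. Hence
$u^\rho_{kj}\mapsto v^\rho_{kj}$ defines a Hopf $*$-homomorphism $\pi$ with
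$\delta_\cV=(\id\otimes\pi)\delta$ on $M_0$. Thus $\cV=(\id\otimes\pi)(\cU)$,
and $\pi$ is surjective by condition (4).

Now let $M^\HH=N$. For $\rho_\xi\not\cong\id$ we have $H_{\rho_\xi}\cap N=0$, so
$v^{\rho_\xi}$ has no invariant vector. Hence $\pi$ preserves the Haar states.
Since $h$ is faithful on $\Pol(\GG)$, the map $\pi$ is injective.
\end{proof}

\begin{thm}\label{thm:Main}
Let $N$ be an irreducible subsystem of a massive net. Then $N$ is a generalized
orbifold if and only if $N=M^\GG$ for an action of a compact quantum group $\GG$
of Kac type. The pair $(\GG,\cU)$ is unique up to isomorphism.
\end{thm}
\begin{proof}
A generalized orbifold has depth two by Corollary \ref{cor:Idempotent} and Lemma
\ref{lem:Kraus}(1). Proposition \ref{prop:DepthTwo} gives a unique action with
$N=M^\GG$. Proposition \ref{prop:ActionGivesSubsystem} shows that $\GG$ is of
Kac type, and it also gives the converse.
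\end{proof}

If $N$ has finite index and depth two, then $\cZ$ is finite dimensional. So
$\GG$ is finite, and hence of Kac type. This gives a criterion in terms of the
wedge subfactor alone.

\begin{cor}\label{cor:Finite}
A subsystem of finite index is a generalized orbifold if and only if it has
depth two. In that case it is the fixed point algebra of a finite dimensional
Kac algebra.
\end{cor}

\subsection{Galois Theory}
The next theorem is a quantum version of the compactness theorem of Doplicher
and Longo \cite{DL84}.

\begin{thm}\label{thm:Galois}
The intersection of all irreducible generalized orbifolds of a massive net $\cB$
is an irreducible generalized orbifold. Let $\GG_\cB$ be its quantum group. Then
$\HH\mapsto\cB^\HH$ is an order reversing bijection from the closed quantum
subgroups of $\GG_\cB$ onto the irreducible generalized orbifolds of $\cB$.
\end{thm}
\begin{proof}
Let $N_i$ run through the irreducible generalized orbifolds, with associated
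algebras $\cY_i$. Put $\cY=\bigvee_i\cY_i$. By Theorem \ref{thm:Main} and
Proposition \ref{prop:ActionGivesSubsystem}, $\sE_i$ is the trace preserving
expectation onto $\cY_i'$. On the Hilbert--Schmidt operators it acts as the
orthogonal projection onto those in $\cY_i'$.

By the mean ergodic theorem there is a net $\phi_\lambda$ of convex combinations
of products of the $\sE_i$ which converges strongly to the projection $\Pi$ onto
the Hilbert--Schmidt operators in $\cY'$. The adjoint $\phi_\lambda^\dagger$ is
obtained by reversing the products, so it is a local stochastic map. Let
$\varrho$ be a density matrix, and take $p$ as in Proposition
\ref{prop:Normal}(2). Then
\[
\Tr(\Pi(\varrho)p)=\lim_\lambda\Tr(\varrho\,\phi_\lambda^\dagger(p))
\geq1-\epsilon .
\]
It follows that $\Pi(\varrho)$ is a density matrix and that
$\phi_\lambda(\varrho)\to\Pi(\varrho)$ in trace norm.

If $\varrho$ is supported under a projection $q\in\cY'$, then so is
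$\Pi(\varrho)$. Hence every non-zero projection in $\cY'$ dominates a non-zero
finite rank projection in $\cY'$. This means that $\cY$ is a direct sum of
matrix algebras.

Let $\sE$ be the trace preserving expectation onto $\cY'$. It extends $\Pi$, so
$\phi_\lambda^\dagger(T)\to\sE(T)$ $\sigma$-weakly for all $T\in\B(\Hil)$.
Therefore $\sE$ is an idempotent local stochastic map which commutes with the
translations. It belongs to the generalized orbifold
$N=M\cap\cY'=\bigcap_iN_i$. We have $N\neq\CC$ because $\cY\neq\B(\Hil)$.

Each $\cY_i'$ is generated by a Poincar\'e covariant subnet. So
$\Ad\Delta^{it}$ preserves $\cY$ and fixes its minimal central projections. The
map $\sE$ has Kraus operators which are non-zero multiples of matrix units of
$\cY\subset\cZ$. By Lemma \ref{lem:Kraus}(2), $N$ is irreducible.

A closed quantum subgroup of $\GG_\cB$ is of Kac type and acts, so it gives an
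irreducible generalized orbifold. All of these arise in this way, by Theorem
\ref{thm:Main} and Proposition \ref{prop:DepthTwo}(2) applied to $N$. Finally,
suppose $M^{\HH_1}\subset M^{\HH_2}$. Proposition \ref{prop:DepthTwo}(2),
applied to $M^{\HH_1}$, shows that the quotient map onto $\Pol(\HH_2)$ factors
through $\Pol(\HH_1)$. So the correspondence is injective and order reversing.
\end{proof}

\subsection{Hypergroup Actions}
We now determine what acts on the double cone algebras. For a state $\tau$ on
$\Pol(\GG)$ put
\[
\phi_\tau(T)=(\id\otimes\tau)\big(\cU(T\otimes1)\cU^*\big),
\]
computed in the GNS representation of $\tau$. This is a normal unital completely
positive map, and $\phi_\tau\phi_\sigma=\phi_{\tau*\sigma}$.

\begin{thm}\label{thm:Traces}
Let $\GG$ be of Kac type and act on a massive net $\cB$. Then
$\tau\mapsto\phi_\tau$ is an affine bijection from the tracial states of
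$\Pol(\GG)$ onto the local stochastic maps which fix $\cB^\GG$ pointwise.
\end{thm}
\begin{proof}
We identify the action with the one constructed in Proposition
\ref{prop:DepthTwo}. Let $p_\xi$ be the isotypic projections. For any linear
functional $\tau$ on $\Pol(\GG)$, consider the normal maps
\[
\Phi^{\xi\eta}(T)=(\id\otimes\tau)\big(p_\xi\,\cU(T\otimes1)\cU^*p_\eta\big),
\qquad
\tilde\Phi^{\xi\eta}(T)=(\id\otimes\tau\circ\kappa)
\big(p_\xi\,\cU^*(T\otimes1)\cU\,p_\eta\big).
\]
They involve only finitely many matrix coefficients and are $\cY'$-bimodular.

For each $\xi$ choose orthonormal vectors $f^\xi_j$ which span an irreducible
subrepresentation with matrix $u^\xi$. Put $a=u^\xi_{ij}$ and
$c=(u^\eta_{kl})^*$. For $T=|f^\xi_j\rangle\langle f^\eta_l|$ we get, using
$\kappa^2=\id$,
\begin{equation}\label{eq:Choi}
(f^\xi_i,\Phi^{\xi\eta}(T)f^\eta_k)=\tau(ac),\qquad
(f^\xi_i,\tilde\Phi^{\xi\eta}(T)f^\eta_k)
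=\tau\circ\kappa\big(\kappa(a)\kappa(c)\big)=\tau(ca).
\end{equation}
So $\Phi^{\xi\eta}=\tilde\Phi^{\xi\eta}$ for all $\xi,\eta$ if and only if
$\tau$ is tracial. The first formula also shows that $\phi_\tau$ determines
$\tau$.

Let $\tau$ be a tracial state. Then $\phi_\tau$ preserves $\omega$ and each
$M(a)$, and it fixes $\cY'$. It equals
$(\id\otimes\tau\circ\kappa)(\cU^*(\,\cdot\otimes1)\cU)$, so it preserves each
$M(a)'$ as well. Thus it is a local stochastic map.

Conversely, let $\phi$ be a local stochastic map which fixes $\cB^\GG$. Its
normal extension fixes $\cY'=\sE(\Bloc)''$, so it is $\cY'$-bimodular. In
particular it preserves each $H_\rho$. Hence $\phi=(\id\otimes\tau)\delta$ on
$M_0$ for some linear functional $\tau$. By \eqref{eq:Generate},
$p_\xi\phi(\,\cdot\,)p_\eta=\Phi^{\xi\eta}$ on $\B(\Hil)$. Complete positivity
and \eqref{eq:Choi} show that $\tau$ is a state.

For $y$ in the algebraic core of $M'$, both $\phi(y)$ and
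$(\id\otimes\tau\circ\kappa)\tilde\delta(y)$ lie in $M'$. Both send $\Omega$ to
$(\id\otimes\tau)(\cU)\,y\Omega$, so they are equal. By \eqref{eq:Generate}
again, $p_\xi\phi(\,\cdot\,)p_\eta=\tilde\Phi^{\xi\eta}$. Hence $\tau$ is
tracial.
\end{proof}

\begin{rmk}
Suppose that $\delta$ maps every $\cB(O)$ into
$\cB(O)\mathbin{\bar\otimes}L^\infty(\GG)$. Then all normal states of
$L^\infty(\GG)$ are tracial by the theorem, so $\GG$ is a group. This is why the
action has to be defined on wedges.
\end{rmk}

Let $K=\{c_0,\dots,c_n\}$ be a finite hypergroup with unit $c_0$, structure
constants $C_{ij}^k$ and weights $w_k=1/C^0_{k\bar k}$. Put $D(K)=\sum_kw_k$. The
Haar element $D(K)^{-1}\sum_kw_kc_k$ is an idempotent which absorbs every $c_k$.
Following \cite{Bi17}, a \textbf{proper action} of $K$ consists of distinct
extreme points $\phi_k$ of the set of local stochastic maps which commute with
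the translations and satisfy $\phi_0=\id$ and
$\phi_i\phi_j=\sum_kC_{ij}^k\phi_k$.

\begin{cor}\label{cor:Hypergroup}
Let a finite hypergroup $K$ act properly on a massive net. Then there is a
finite dimensional Kac algebra of dimension $D(K)$ whose irreducible
representations $\pi_k$ are labelled by $K$, such that
\[
w_k=(\dim\pi_k)^2,\qquad
C_{ij}^k=\frac{\dim\pi_k}{\dim\pi_i\,\dim\pi_j}\,
\dim\Hom(\pi_k,\pi_i\otimes\pi_j).
\]
\end{cor}
\begin{proof}
As in \cite{Bi17}, the Haar element gives an idempotent
$E=D(K)^{-1}\sum_kw_k\phi_k$ with $\phi_kE=E$ and $E(x)\geq D(K)^{-1}x$ for
$x\geq0$. It defines a generalized orbifold of finite index. By Corollary
\ref{cor:Finite}, this is $\cB^\GG$ with $\Pol(\GG)$ finite dimensional.

By Theorem \ref{thm:Traces}, $\phi_k=\phi_{\tau_k}$ for distinct extreme tracial
states $\tau_k$. These are normalized irreducible characters of $\Pol(\GG)$.
Since $E=\phi_h$, we have $h=D(K)^{-1}\sum_kw_k\tau_k$. On the other hand, $h$
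is the normalized character of the regular representation. It contains every
irreducible $\pi$ with coefficient $(\dim\pi)^2/\dim\Pol(\GG)$. Comparing
coefficients, and using that $\tau_0$ is the counit, gives $D(K)$ and the
weights. The structure constants follow from
$\phi_\tau\phi_\sigma=\phi_{\tau*\sigma}$.
\end{proof}

\section{Examples}\label{sec:Examples}
We use the construction of wedge algebras from factorizing S-matrices
\cite{Le08,LS14,AL17}. Fix a mass $m>0$ and an integer $D\geq3$. Let $S$ be a
bounded analytic function on the strip $-\pi/2<\operatorname{Im}\zeta<3\pi/2$,
with values in the $O(D)$-invariant operators on $\CC^D\otimes\CC^D$. Assume
that for real $\beta,\beta'$
\begin{gather}
S(\beta)^*=S(\beta)^{-1}=S(-\beta),\qquad
S^{jk}_{lr}(i\pi-\beta)=S^{lj}_{rk}(\beta),\qquad
S^{jk}_{lr}(\beta)=S^{rl}_{kj}(\beta),\label{eq:S1}\\
S(\beta)_{12}\,S(\beta+\beta')_{23}\,S(\beta')_{12}
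=S(\beta')_{23}\,S(\beta+\beta')_{12}\,S(\beta)_{23}.\label{eq:S2}
\end{gather}
Let $\Hil^{(n)}\subset L^2(\RR^n,(\CC^D)^{\otimes n})$ be the space of functions
with
\begin{equation}\label{eq:Symmetric}
\Psi(\dots,\beta_k,\beta_{k+1},\dots)
=S(\beta_{k+1}-\beta_k)_{k,k+1}\,\Psi(\dots,\beta_{k+1},\beta_k,\dots),
\end{equation}
and let $P^{(n)}$ be the projection onto it. On $\Hil=\bigoplus_n\Hil^{(n)}$ the
translations act with momentum $\sum_km(\cosh\beta_k,\sinh\beta_k)$. Let $(e_j)$
be the standard basis of $\CC^D$. For a real test function $f$ let $f^+$ be the
restriction of its Fourier transform to the mass shell, and put
\[
z_j^\dagger(f^+)\Psi=\sqrt{n+1}\,P^{(n+1)}(f^+e_j\otimes\Psi),\qquad
\Phi_j(f)=z_j^\dagger(f^+)+z_j^\dagger(f^+)^*
\qquad(\Psi\in\Hil^{(n)}).
\]
By \cite{LS14}, the sums $\sum_j\Phi_j(f_j)$ are essentially self-adjoint on the
vectors of finite particle number. Let $M'$ be generated by their closures, for
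$f_j$ supported in $W'$. Then $M$ and the Fock vacuum satisfy (1) and (2) of
Definition \ref{defi:Massive}, and the modular group acts by the boosts
\cite{LS14,AL17}. We prove the split condition (3) in Proposition
\ref{prop:Nuclear}. So every such $S$ gives a massive net.

\begin{thm}\label{thm:Existence}
For every $D\geq3$ there is a massive net with an action of $O_D^+$. Every
compact matrix quantum group of Kac type acts on one of these nets.
\end{thm}
\begin{proof}
We take the Temperley--Lieb solution of the Yang--Baxter equation \cite{Ba82}.
As an $O(D)$-invariant S-matrix it goes back to \cite{HST79}. Let
$\mathsf K^{jk}_{lr}=\delta_{jk}\delta_{lr}$, so that $\mathsf K^2=D\mathsf K$.
Write $D=2\cosh\mu$ with $\mu>0$, and put $q=e^{-2\mu}$. Define
\begin{align*}
R(t)&=\sinh(\mu-\mu t)\,1+\sinh(\mu t)\,\mathsf K,\qquad
g(w)=\prod_{k\geq0}\frac{1-q^{2k+2}w}{1-q^{2k+1}w},\\
S(i\pi t)&=2e^{-\mu}\,g(q^t)\,g(q^{1-t})\,R(t).
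\end{align*}
This is analytic for $-1<\operatorname{Re}t<2$ and periodic in
$\operatorname{Im}t$, so it is bounded on the required strip. Equation
\eqref{eq:S2} is the well known consequence of the Temperley--Lieb relations.

The index permutation in the second equation of \eqref{eq:S1} exchanges $1$ and
$\mathsf K$, and $t\mapsto1-t$ exchanges their coefficients. The third equation
holds for both $1$ and $\mathsf K$. For the first, we have
$S(\beta)^*=S(-\beta)$ and
\[
R(t)R(-t)=\tfrac14e^{2\mu}(1-q^{1+t})(1-q^{1-t}),\qquad
g(w)g(qw)=\frac1{1-qw}.
\]
These give $S(\beta)S(-\beta)=1$. Thus we have a massive net.

The algebra $\Pol(O_D^+)$ is generated by the entries of a unitary
$u=(u_{jk})$ with $u_{jk}=u_{jk}^*$. On $L^2(\RR^n,(\CC^D)^{\otimes n})$
consider the representation $\cU_n=u_n\cdots u_2u_1$, where $u_k$ acts on the
$k$-th copy of $\CC^D$. The vector $\sum_je_j\otimes e_j$ is invariant under
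$u_2u_1$. So $\cU_n$ commutes with every $\mathsf K_{k,k+1}$, and hence with
$P^{(n)}$. We obtain a representation $\cU$ on $\Hil$. It satisfies (1), (3) and
(4) of Definition \ref{defi:Action}.

From $\cU_{n+1}^*=u_1^*(1\otimes\cU_n^*)$ we get
$\cU^*(z_j^\dagger(f^+)\otimes1)\cU=\sum_kz_k^\dagger(f^+)\otimes u_{jk}$. The
$u_{jk}$ are self-adjoint, so on vectors of finite particle number
\[
\cU^*\Big(\sum_j\Phi_j(f_j)\otimes1\Big)\cU=\sum_{j,k}\Phi_k(f_j)\otimes u_{jk}.
\]
Let the $f_j$ be supported in $W'$. The right side is essentially self-adjoint,
because the left side is. It has a symmetric extension to the intersection of
the domains of the closures of the $\Phi_k(f_j)\otimes1$. This extension
commutes with the unitaries of $M\otimes1$, hence so does its closure. Thus
$\cU^*(M'\otimes1)\cU$ commutes with $M\otimes1$, which is condition (2).

Finally, let $\GG$ be of Kac type and generated by a finite dimensional unitary
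representation $v$. Then $\bar v$ is unitary, and $v\oplus\bar v\oplus1$ is
unitarily equivalent to a matrix with self-adjoint entries. So $\GG$ is a closed
quantum subgroup of some $O_D^+$ with $D\geq3$.
\end{proof}

\section{Possible Generalizations}\label{sec:Outlook}
Our classification concerns unbroken symmetries, i.e.\ subsystems whose
expectation is local. This is a real restriction. Let the dual of the symmetric
group $S_3$ act as in Theorem \ref{thm:Existence}, so that $M$ is graded by
$S_3$. The part of $M$ graded by a subgroup of order two is a subsystem. It is
not a generalized orbifold by Proposition \ref{prop:DepthTwo}(2), since quantum
subgroups of the dual of $S_3$ come from normal subgroups. We do not classify
such subsystems, nor the reducible ones.

Two questions about the examples remain open. We prove the split property for
them only at large distances, so we have no information on their algebras for
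small double cones. We also do not know whether every second countable compact
quantum group of Kac type occurs, beyond the matrix case.

\appendix
\section{A Nuclearity Estimate}\label{app:Nuclear}
Let $S$ be as in \eqref{eq:S1} and \eqref{eq:S2}, and write $\underline s=(0,s)$.
For $x\in M(\underline1)$ let $\Psi_n^x$ be the $n$-particle component of
$\Delta^{1/4}x\Omega$. We use the Hardy space bound of Alazzawi and Lechner
\cite[Section 4]{AL17}. It holds for every S-matrix which is bounded and
analytic on a strip larger than the physical one, and it does not depend on
their intertwiner conjecture.

\begin{prop}[\cite{AL17}]\label{prop:Hardy}
There are $0<\nu<\pi/8$ and $C>0$ such that, for all $n\geq1$ and
$x\in M(\underline1)$, the function $\Psi_n^x$ extends analytically to the tube
$|\operatorname{Im}\zeta_k|<\nu/n$, and
\[
\|\Psi_n^x(\,\cdot+i\lambda)\|_{L^2}\leq C^n\|x\|\qquad(|\lambda_k|<\nu/n).
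\]
\end{prop}

For $s>0$, the $n$-particle component of
$\Delta^{1/4}\alpha_{\underline s}(x)\Omega$ is
\[
\Xi_n(x)(\beta)=\prod_{k=1}^ne^{-ms\cosh\beta_k}\;\Psi_n^x(\beta).
\]

\begin{prop}\label{prop:Nuclear}
For large $s$, the inclusion $M(\underline{s+1})\subset M$ is split.
\end{prop}
\begin{proof}
An inclusion of factors $M(a)\subset M$ is split if $x\mapsto\Delta^{1/4}x\Omega$
is nuclear on $M(a)$ \cite{BDL90,BL04}. So it suffices to show that the nuclear
norms $\|\Xi_n\|_1$ are summable. Below, $C$ denotes various constants which are
independent of $n$ and of $s\geq1$.

Put $\ell=\nu/n$. For $j\in\ZZ$ let $I_j$ be the interval of length $\ell$
centered at $j\ell$, and let $D_j$ be the open disc of radius $\ell$ with the
same center. For $c\in\ZZ^n$ put $I_c=\prod_kI_{c_k}$ and $D_c=\prod_kD_{c_k}$.
Let $r(c)$ be the number of distinct rearrangements of $c$. By
\eqref{eq:Symmetric}, the pointwise norm of $\Psi\in\Hil^{(n)}$ is a symmetric
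function. Therefore
\begin{equation}\label{eq:Isometry}
\Psi\longmapsto\Big(\sqrt{r(c)}\;\Psi|_{I_c}\Big)_{c_1\leq\dots\leq c_n}
\end{equation}
is an isometry.

Unitarity and Cauchy's estimate give $\|S(\zeta)\|\leq1+C/n$ for
$|\operatorname{Im}\zeta|\leq2\ell$. Equation \eqref{eq:Symmetric} continues
analytically, and a permutation is a product of at most $n^2$ neighbouring
transpositions. So permuting the arguments changes $\|\Psi_n^x(\zeta)\|$ by a
factor of at most $C^n$. Each point lies in at most $2^n$ of the polydiscs.
Summing over the rearrangements of $c$ and using Proposition \ref{prop:Hardy},
we get
\begin{equation}\label{eq:Bergman}
r(c)\int_{D_c}\|\Psi_n^x\|^2\leq C^n\ell^n\|x\|^2 .
\end{equation}

The Bergman space of $D_0$ has the orthonormal basis
$\sqrt{(k+1)/\pi}\;\zeta^k/\ell^{k+1}$. The $k$-th basis vector has norm at most
$\sqrt{k+1}\;2^{-k}\ell^{-1/2}$ in $L^2(I_0)$. Hence the restriction map from
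the $(\CC^D)^{\otimes n}$-valued Bergman space of $D_c$ to $L^2(I_c)$ has
nuclear norm at most $C^n\ell^{-n/2}$. Put
$a_j=\sup_{\beta\in I_j}e^{-ms\cosh\beta}$. With \eqref{eq:Isometry} and
\eqref{eq:Bergman} we obtain
\[
\|\Xi_n\|_1\leq C^n\sum_{c_1\leq\dots\leq c_n}a_{c_1}\cdots a_{c_n}
\leq C^nt^{-n}\prod_{j\in\ZZ}\frac1{1-ta_j},\qquad t=\tfrac12e^{ms}.
\]
Since $ta_j\leq\frac12$, the logarithm of the product is at most
\[
\sum_j2ta_j\leq3+\frac1\ell\int_\RR e^{-m(\cosh\beta-1)}\,d\beta\leq Cn .
\]
Thus $\|\Xi_n\|_1\leq(Ce^{-ms})^n$, which is summable for large $s$.
\end{proof}

\begin{thebibliography}{CLSWY19}
\bibitem[AL17]{AL17} S.~Alazzawi and G.~Lechner, \emph{Inverse scattering and
local observable algebras in integrable quantum field theories}, Comm. Math.
Phys. \textbf{354} (2017), 913--956.
\bibitem[Ba82]{Ba82} R.~J.~Baxter, \emph{Exactly solved models in statistical
mechanics}, Academic Press, 1982.
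\bibitem[Bi17]{Bi17} M.~Bischoff, \emph{Generalized orbifold construction for
conformal nets}, Rev. Math. Phys. \textbf{29} (2017), 1750002.
\bibitem[BDG21]{BDG21} M.~Bischoff, S.~Del Vecchio and L.~Giorgetti,
\emph{Compact hypergroups from discrete subfactors}, J. Funct. Anal.
\textbf{281} (2021), 109004.
\bibitem[Bo92]{Bo92} H.-J.~Borchers, \emph{The CPT-theorem in two-dimensional
theories of local observables}, Comm. Math. Phys. \textbf{143} (1992), 315--332.
\bibitem[BDL90]{BDL90} D.~Buchholz, C.~D'Antoni and R.~Longo, \emph{Nuclear maps
and modular structures. I}, J. Funct. Anal. \textbf{88} (1990), 233--250.
\bibitem[BL04]{BL04} D.~Buchholz and G.~Lechner, \emph{Modular nuclearity and
localization}, Ann. Henri Poincar\'e \textbf{5} (2004), 1065--1080.
\bibitem[CC01]{CC01} S.~Carpi and R.~Conti, \emph{Classification of subsystems
for local nets with trivial superselection structure}, Comm. Math. Phys.
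\textbf{217} (2001), 89--106.
\bibitem[CC05]{CC05} S.~Carpi and R.~Conti, \emph{Classification of subsystems
for graded-local nets with trivial superselection structure}, Comm. Math. Phys.
\textbf{253} (2005), 423--449.
\bibitem[CLSWY19]{CLSWY19} C.-M.~Chang, Y.-H.~Lin, S.-H.~Shao, Y.~Wang and
X.~Yin, \emph{Topological defect lines and renormalization group flows in two
dimensions}, JHEP 01 (2019), 026.
\bibitem[DL84]{DL84} S.~Doplicher and R.~Longo, \emph{Standard and split
inclusions of von Neumann algebras}, Invent. Math. \textbf{75} (1984), 493--536.
\bibitem[DR90]{DR90} S.~Doplicher and J.~E.~Roberts, \emph{Why there is a field
algebra with a compact gauge group describing the superselection structure in
particle physics}, Comm. Math. Phys. \textbf{131} (1990), 51--107.
\bibitem[EN96]{EN96} M.~Enock and R.~Nest, \emph{Irreducible inclusions of
factors, multiplicative unitaries, and Kac algebras}, J. Funct. Anal.
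\textbf{137} (1996), 466--543.
\bibitem[EJ25]{EJ25} D.~E.~Evans and C.~Jones, \emph{An operator algebraic
approach to fusion category symmetry on the lattice}, arXiv:2507.05185.
\bibitem[HST79]{HST79} M.~Horta\c{c}su, B.~Schroer and H.~J.~Thun, \emph{A
two-dimensional $\sigma$ model with particle production}, Nuclear Phys. B
\textbf{154} (1979), 120--124.
\bibitem[ILP98]{ILP98} M.~Izumi, R.~Longo and S.~Popa, \emph{A Galois
correspondence for compact groups of automorphisms of von Neumann algebras with
a generalization to Kac algebras}, J. Funct. Anal. \textbf{155} (1998), 25--63.
\bibitem[Le08]{Le08} G.~Lechner, \emph{Construction of quantum field theories
with factorizing S-matrices}, Comm. Math. Phys. \textbf{277} (2008), 821--860.
\bibitem[LS14]{LS14} G.~Lechner and C.~Sch\"utzenhofer, \emph{Towards an
operator-algebraic construction of integrable global gauge theories}, Ann. Henri
Poincar\'e \textbf{15} (2014), 645--678.
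\bibitem[Lo94]{Lo94} R.~Longo, \emph{A duality for Hopf algebras and for
subfactors. I}, Comm. Math. Phys. \textbf{159} (1994), 133--150.
\bibitem[MS92]{MS92} G.~Mack and V.~Schomerus, \emph{Quasi Hopf quantum symmetry
in quantum theory}, Nuclear Phys. B \textbf{370} (1992), 185--230.
\bibitem[M\"u98a]{Mu98a} M.~M\"uger, \emph{Quantum double actions on operator
algebras and orbifold quantum field theories}, Comm. Math. Phys. \textbf{191}
(1998), 137--181.
\bibitem[M\"u98b]{Mu98b} M.~M\"uger, \emph{Superselection structure of massive
quantum field theories in $1+1$ dimensions}, Rev. Math. Phys. \textbf{10}
(1998), 1147--1170.
\bibitem[NT13]{NT13} S.~Neshveyev and L.~Tuset, \emph{Compact quantum groups and
their representation categories}, Cours Sp\'ecialis\'es 20, Soc. Math. France,
2013.
\bibitem[NS97]{NS97} F.~Nill and K.~Szlach\'anyi, \emph{Quantum chains of Hopf
algebras with quantum double cosymmetry}, Comm. Math. Phys. \textbf{187} (1997),
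159--200.
\bibitem[OT24]{OT24} M.~Okada and Y.~Tachikawa, \emph{Noninvertible symmetries
act locally by quantum operations}, Phys. Rev. Lett. \textbf{133} (2024),
191602.
\bibitem[Sz94]{Sz94} W.~Szyma\'nski, \emph{Finite index subfactors and Hopf
algebra crossed products}, Proc. Amer. Math. Soc. \textbf{120} (1994), 519--528.
\bibitem[TW24]{TW24} R.~Thorngren and Y.~Wang, \emph{Fusion category symmetry.
Part I. Anomaly in-flow and gapped phases}, JHEP 04 (2024), 132.
\bibitem[Wo88]{Wo88} S.~L.~Woronowicz, \emph{Tannaka--Krein duality for compact
matrix pseudogroups. Twisted $SU(N)$ groups}, Invent. Math. \textbf{93} (1988),
35--76.
\end{thebibliography}
\end{document}
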